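\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Pp{\mathbb P}
\def\bB{\mathbb B}
\def\OO{\mathcal O}
\def\mf{\mathfrak}
\def\Ad{\operatorname{Ad}}
\def\tG{\widetilde G}

\begin{document}

\title[Positive currents and Zariski dense groups]{Positive Currents on Quotients of Flag Domains by Zariski Dense Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Shen proved that a lattice in a simple Lie group $G_\R$ preserves no nonzero closed positive $(1,1)$-current on a non-classical flag domain $D=G_\R/V$. We prove this for every Zariski dense subgroup, provided that $D$ is not exceptional, an explicit condition on roots. In particular, quotients of such domains by thin groups are not K\"ahler and contain no divisors. The theorem covers all period domains of weight at least five with nonzero Hodge numbers, and those of Calabi--Yau threefolds with $h^{2,1}\geq2$.

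The statement is false without a condition on $D$. When $G_\R$ is of Hermitian type, every exceptional domain has a quotient by a Zariski dense free group which contains a divisor. For these groups our condition is therefore necessary and sufficient.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $G_\R$ be a connected noncompact simple Lie group with a compact Cartan subgroup $H$. Let $D=G_\R/V$ be an open orbit with compact isotropy in a flag variety $\check D=G_\C/B$, and let $K\supset V\supset H$ be maximal compact. The domain $D$ is \emph{non-classical} if no invariant complex structure on $G_\R/K$ makes $D\to G_\R/K$ holomorphic. A subgroup $\Gamma\subset G_\R$ is \emph{Zariski dense} if $\Ad\Gamma$ is Zariski dense in $\Ad G_\C$. For discrete $\Gamma$ we put $X=\Gamma\backslash D$.

Write $\mf g=\mf k\oplus\mf p$ for the complexified Cartan decomposition, and order the roots so that $\mf b$ contains the negative root spaces.

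\begin{definition*}
A non-classical domain $D$ is \emph{exceptional} if there are a highest weight $\beta$ of the $K$-module $\mf p$ and a simple root $\alpha$ of $\mf k$, with $(\beta,\alpha)>0$, such that
$$
\begin{cases}
\beta-\alpha\ \text{ is negative},&\text{if $G_\R$ is of Hermitian type},\\
s_\alpha\beta\ \text{ is negative},&\text{otherwise}.
\end{cases}
$$
\end{definition*}

For example, no domain is exceptional when $K$ is semisimple and has no factor of type $A_1$. Our main theorem is as follows.

\begin{theorem}[Theorem~\ref{main}]\label{intr main}
Let $D$ be non-classical and not exceptional, and let $\Gamma\subset G_\R$ be Zariski dense. Then every $\Gamma$-invariant closed positive $(1,1)$-current on $D$ vanishes. In particular, if $\Gamma$ is discrete:
\begin{enumerate}
\item[(i)] there is no K\"ahler current on $X$;
\item[(ii)] if $X$ is smooth, it carries no nonzero closed positive $(1,1)$-current.
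\end{enumerate}
\end{theorem}

As in \cite{LS}, currents on a singular space are required to have local plurisubharmonic potentials, and a K\"ahler current is one that locally dominates a Hermitian form.

Compact quotients of non-classical domains were shown to be non-K\"ahler by Carlson and Toledo \cite{CT}. Griffiths, Robles and Toledo \cite{GRT} excluded algebraic structures on $X$ for all infinite finitely generated $\Gamma$. The closest earlier result is that of Liu and Shen \cite[Theorem~0.1]{LS}, who obtained (i) and (ii) for every non-classical $D$ when $\Gamma$ is a lattice. They average the current over $\Gamma\backslash G_\R$, which requires finite volume. Monodromy groups, however, can be Zariski dense and of infinite covolume \cite{BT,FMS}.

For $V=H$ the hypothesis on $\Gamma$ is optimal: a subgroup that is not Zariski dense always preserves a divisor (Corollary~\ref{converse}). One might expect the hypothesis on $D$ to be superfluous. It is not.

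\begin{theorem}[Theorem~\ref{divisors}]\label{intr divisors}
Let $G_\R$ be of Hermitian type and let $D$ be exceptional. There is a Zariski dense discrete free subgroup $\Gamma\subset G_\R$ such that $\Gamma\backslash D$ contains a nonzero effective divisor.
\end{theorem}

Thus, in the Hermitian case, vanishing holds for all Zariski dense subgroups if and only if $D$ is not exceptional. For period domains the two theorems read as follows.

\begin{corollary}[Proposition~\ref{period}]
Let $D$ be a non-classical period domain whose Hodge numbers are all nonzero. The conclusions of Theorem~\ref{intr main} hold unless the Hodge numbers are
$$
(q,1,1,q),\qquad(1,1,q,1,1),\qquad(2,q,2)\quad\text{or}\quad(1,q,1,q,1).
$$
In the first two cases, \textup{(ii)} fails for some Zariski dense discrete group.
\end{corollary}

Two questions are left open. We do not know whether Theorem~\ref{intr main} holds for the exceptional domains of non-Hermitian groups, or whether (i) can fail on an exceptional domain. On every non-classical domain we do prove vanishing for co-amenable subgroups, a class that includes lattices (Proposition~\ref{coamenable}).

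The proof of Theorem~\ref{intr main} has an analytic and a dynamical part. The analytic part attaches to an invariant current a global plurisubharmonic potential $u$, whose growth is recorded by a function $F$ on the group. We would like to apply Liouville's theorem to $u$ along complex one-parameter groups, as is done on complex semisimple groups in \cite{HM,BO}. The difficulty is that their orbits leave $D$, except in certain special directions, and these need not be directions of elements of $\Gamma$. In the special directions $F$ is convex up to a bounded error.

The dynamical part shows that this partial convexity already bounds $F$ along the flats joining limit points of $\Gamma$. It combines Benoist's theorem on the limit cone \cite{Ben} with a lemma on separately convex functions. The model here is the rigidity of invariant convex sets in higher rank, due to Kleiner--Leeb \cite{KL} and Quint \cite{Qu}.

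Section~\ref{Pre} finds the special directions, and Section~\ref{potentials} constructs the potential. Section~\ref{flats} contains the dynamical argument. Section~\ref{hyperbolic} treats $SO(2n,1)$ by another method and completes the proof. Applications are collected in Section~\ref{applications}, and Theorem~\ref{intr divisors} is proved in Section~\ref{examples}. The lemma on separately convex functions is proved in Appendix~\ref{appendix}.

\section{Flag domains and complex one-parameter groups}\label{Pre}

Real Lie algebras carry a subscript $0$. Only the action on $D$ matters, so we assume that $G_\R\subset G_\C$ with $G_\C$ simply connected. Let $o$ be the base point and $Z=K/V$ the base cycle. A \emph{cycle} is a translate $gZ\subset D$ with $g\in G_\C$. The map $\exp\mf p_0\times Z\to D$ is a diffeomorphism, so $D$ is simply connected.

The following conditions are equivalent; see \cite{CT} and \cite[Appendix~A]{LS}: $D$ is non-classical; some sum of two positive noncompact roots is a root; every irreducible summand of $\mf p$ has roots of both signs. We assume them from now on.

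Any two points of $D$ are then joined by a chain of cycles \cite{Huc,GRT}. Hence plurisubharmonic and holomorphic functions on $D$ are constant. It follows that
\begin{equation}\label{meets}
\text{every hypersurface of $\check D$ meets $D$,}
\end{equation}
since the complement of a hypersurface $\{s=0\}$ carries nonconstant holomorphic functions $g^*s/s$.

If $\mf k$ is semisimple without a factor $A_1$, inspection of the isotropy representations shows that each $s_\alpha\beta$ is a nonnegative combination of simple roots of $\mf k$. This justifies the example following the definition.

\begin{lemma}\label{orbits}
Suppose that $D=G_\R/H$ is not exceptional and that $\mf g_0\not\simeq\mf{so}(2n,1)$. There are a nonzero $Y\in\mf p_0$ with $\exp(2\pi iY)=1$ and a nonempty connected open set $U\subset D$ invariant under $\exp(\C Y)$.
\end{lemma}

\begin{proof}
Type $G_2$ does not occur: there $\mf k$ has two simple roots $\alpha,\alpha'$ with $s_\alpha\beta=-s_{\alpha'}\beta$, so every domain is exceptional. We claim that there are two positive noncompact roots of equal length at angle $2\pi/3$. In the simply laced case this is the criterion above. There are three other cases.

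For $\mf{so}(2p,2q+1)$ and $\mf{sp}(p,q)$, with $p,q\geq1$, use positive coordinates $e_1>\dots>e_p$ and $f_1>\dots>f_q$ on the two factors of $\mf k$. If $e_1>f_1$ and $p\geq2$, take $e_1-f_1$ and $f_1+e_2$. The case $f_1>e_1$, $q\geq2$ is symmetric. In the remaining cases $D$ is classical or exceptional.

For $\mf{sp}(2g,\R)$, let $e_i-e_j$, $i<j$, be the positive compact roots. The hypothesis says that $e_1+e_2>0>e_{g-1}+e_g$, so $g\geq3$. If $e_1+e_g>0$, take $e_1+e_g$ and $-e_{g-1}-e_g$. Otherwise take $e_1+e_2$ and $-e_1-e_g$.

In type $F_4$, consider the long roots for the split form and the short roots for the form of rank one. They make up a system $D_4$ with $16$ noncompact roots, which is the pattern of $\mf{so}(4,4)$. As $\mf{so}(4,4)$ is not of Hermitian type, the criterion provides the pair.

The pair determines a subalgebra $\mf{su}(2,1)\subset\mf g_0$, whose orbit through $o$ is its non-classical flag domain. This consists of the incident pairs $(x,\ell)\in\Pp^2\times\Pp^{2*}$ which are positive for the form $2\operatorname{Re}(z_1\bar z_3)+|z_2|^2$ and for its dual. Take $Y=\operatorname{diag}(1,0,-1)$. The orbit
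$$
x=(e^\zeta,1,0),\qquad \ell=(e^{-\zeta},-1,0),\qquad\zeta\in\C,
$$
lies in the domain. Finally, $\{z:\exp(\C Y)z\subset D\}$ is open, because $\exp(\R Y)$ preserves $D$ and $\exp(i\R Y)$ is compact. Let $U$ be one of its components.
\end{proof}

\section{Potentials for invariant currents}\label{potentials}

In this section $D=G_\R/H$. Let $\mathcal I$ be the ideal sheaf of $Z$, let $\mathcal N$ be its normal bundle, and put $d=\dim Z$ and $\mathcal H=H^1(D,\OO)$.

\subsection{The first cohomology of the structure sheaf}
We need to know that $\mathcal H$ is finite-dimensional. The first step is a variant of Schmid's identity theorem, proved with the double fibration over the cycle space; see \cite{FHW} for these methods.

\begin{lemma}\label{identity}
The map $\mathcal H\to\prod_kH^1(Z,\OO/\mathcal I^k)$ is injective.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a holomorphic principal $\C$-bundle on $D$ which has a section modulo each $\mathcal I^k$. Let $\mathcal W$ be the identity component of $\{g\in G_\C:gZ\subset D\}$. The action map $\mu:\mathcal W\times Z\to D$ is a submersion. Over $O\times Z$, with $O\subset\mathcal W$ a small ball, $\mu^*\mathcal A$ has a holomorphic section $s$, unique up to adding a function $f\in\OO(O)$. Let $d_\mu s$ be its differential along the fibers of $\mu$.

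Left translation identifies $\ker d\mu$ at $(g,z)$ with $\mf k+\mf b_z$, where $\mf b_z$ is the isotropy algebra of $z$. These subspaces span $\mf g$ as $z$ varies, because each summand of $\mf p$ has a negative root. Fix a basis of $\mf g$ made of vectors $\xi_j\in\mf k+\mf b_{z_j}$. Define a holomorphic one-form $\vartheta$ on $O$ by $\vartheta_g(\xi_j)=(d_\mu s)_{(g,z_j)}(\xi_j)$. Adding $f$ to $s$ adds $df$ to $\vartheta$. Therefore
$$
d\vartheta\qquad\text{and}\qquad d_\mu s-\vartheta|_{\ker d\mu}
$$
are globally defined and holomorphic on $\mathcal W$ and $\mathcal W\times Z$, respectively.

For each $k$ we can choose $f$ so that $s$ agrees to order $k$, along $\{1\}\times Z$, with the pullback of a section of $\mathcal A$ modulo $\mathcal I^k$. Thus both expressions vanish to infinite order there, and hence identically. So, locally on $\mathcal W$, there is a section $s$ with $d_\mu s=0$, and it is unique up to a constant. These sections glue near the simply connected set $\exp\mf p_0$. The result is locally the pullback of a holomorphic section of $\mathcal A$, and its restriction to $\exp\mf p_0\times Z\simeq D$ trivializes $\mathcal A$.
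\end{proof}

In particular, $\mathcal H$ is Hausdorff, and is a Fr\'echet representation of $G_\R$. It has a separated $K$-stable filtration whose graded pieces are subquotients of the spaces $H^1(Z,S^k\mathcal N^*)$. To estimate these we use the description of ampleness due to Sommese and Snow, which is applied to cycles in \cite{HHS}.

\begin{proposition}\label{finite}
If $D$ is not exceptional, then $\dim\mathcal H<\infty$.
\end{proposition}

\begin{proof}
The Killing form identifies the total space of $\mathcal N^*$ with $\{(z,\xi)\in Z\times\mf p:\xi\in\mf b_z\}$. Let $\nu$ be its projection to $\mf p$, which is proper, and let $Z_\xi\subset Z$ be the fiber over $\xi$. By Serre duality,
$$
\mathcal R:=\bigoplus_kH^1(Z,S^k\mathcal N^*)^*=H^0(\mf p,R^{d-1}\nu_*\omega),
$$
where $\omega$ is the pullback of the canonical bundle of $Z$ and the sheaves are algebraic. Thus $\mathcal R$ is a finitely generated $\C[\mf p]$-module, supported on the closed $K_\C$-stable cone
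$$
\mathcal C=\{\xi\in\mf p:\dim Z_\xi\geq d-1\}.
$$

Suppose that $\mathcal C$ contains a nonzero vector of the summand of $\mf p$ with highest weight $\beta$. By Borel's fixed point theorem it contains the root vector $e_\beta$. The variety $Z_{e_\beta}$ is a union of Schubert cells. The cell through $wo$, for $w$ in the Weyl group of $K$, has codimension equal to the length of $w$, and it lies in $Z_{e_\beta}$ exactly when $w^{-1}\beta<0$. Since $\beta>0$, we get $s_\alpha\beta<0$ for a simple root $\alpha$ of $\mf k$. In the Hermitian case, the action of the center of $K_\C$ shows that $\mathcal C$ contains its projections to the two summands. Hence, if every $s_\alpha\beta$ is positive, then $\mathcal C=0$, and $\mathcal R$ and $\mathcal H$ are finite-dimensional.

Otherwise $G_\R$ is of Hermitian type and $s_\alpha\beta\neq\beta-\alpha$ for some pair with $(\beta,\alpha)>0$. This forces $\mf g_0=\mf{sp}(2g,\R)$. As before, $e_1+e_2>0>e_{g-1}+e_g$ and $g\geq3$. Only one of the two roots $2e_2$ and $-2e_{g-1}$ can be negative, and by symmetry we may assume that it is $2e_2$. Then $\mathcal C$ lies in the summand with highest weight $2e_1$, which is the space of symmetric $g\times g$ matrices. If $ko\in Z_\xi$, the entries $(1,1)$ and $(1,2)$ of $\Ad(k)^{-1}\xi$ vanish. This has codimension two when $\xi$ has rank at least two. So $\dim\mathcal C\leq g$.

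Consequently, the weights of absolute value at most $l$ for the center of $K$ have total multiplicity $O(l^g)$ in $\mathcal R$. The same is true in the space $\mathcal H_K$ of $K$-finite vectors. This space is therefore an admissible $(\mf g,K)$-module. It has trivial infinitesimal character, as the sheaf $\OO$ does. Hence it has finite length, and its composition factors have Gelfand--Kirillov dimension at most $g$.

The Gelfand--Kirillov dimension of an irreducible Harish-Chandra module with integral infinitesimal character is half the dimension of a special nilpotent orbit \cite{Vo,BV}. In $\mf{sp}(2g,\C)$ the smallest nonzero special orbit has partition $(2,2,1,\dots,1)$ and dimension $4g-2>2g$. All composition factors are thus finite-dimensional. Since $\mathcal H_K$ is dense in $\mathcal H$, the proposition follows.
\end{proof}

\subsection{The potential and its growth}
Let $E$ be the universal cover of the open set $G_\R B\subset G_\C$, and let $\pi:E\to D$ be the projection. The universal covers $\tG$ of $G_\R$ and $\widetilde B$ of $B$ act on $E$ on the left and on the right. As $D$ is simply connected, the fibers of $\pi$ are the $\widetilde B$-orbits. From here to the end of Section~\ref{flats}, we replace $\Gamma$ by its inverse image in $\tG$.

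\begin{proposition}\label{potential}
Assume that $\dim\mathcal H<\infty$ and that $\Gamma$ is Zariski dense. Let $T$ be a $\Gamma$-invariant closed positive $(1,1)$-current on $D$. There are a plurisubharmonic function $u$ on $E$ and homomorphisms $\chi:\widetilde B\to\R$ and $\tau:\Gamma\to\R$ such that
$$
i\partial\bar\partial u=\pi^*T,\qquad u(\gamma xb)=\tau(\gamma)+u(x)+\chi(b).
$$
If $\chi=0$, then $T=0$.
\end{proposition}

\begin{proof}
Regard $\mf g$ as a Lie algebra of holomorphic vector fields on $D$, and write $T=i\partial\bar\partial\varphi$ locally. For $\xi\in\mf g$, the distributions $\xi\varphi$ differ by holomorphic functions on overlaps. They define a class $\kappa(\xi)\in\mathcal H$, and
$$
\kappa([\xi,\eta])=\xi\kappa(\eta)-\eta\kappa(\xi).
$$
The vector $\kappa$ in the finite-dimensional representation $\operatorname{Hom}(\mf g,\mathcal H)$ is fixed by $\Gamma$, hence by $G_\R$. Thus $\xi\kappa(\eta)=\kappa([\xi,\eta])$, and the identity becomes $\kappa([\xi,\eta])=2\kappa([\xi,\eta])$. So $\kappa=0$.

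We obtain distributions $m_\xi$ on $D$, linear in $\xi$, with $m_\xi-\xi\varphi$ holomorphic. The expression $\xi m_\eta-\eta m_\xi-m_{[\xi,\eta]}$ is holomorphic on $D$, so it is constant, and it is a two-cocycle on $\mf g$. By Whitehead's lemmas there is exactly one way to add constants to the $m_\xi$, linearly in $\xi$, that makes it zero. By uniqueness the resulting map $\xi\mapsto m_\xi$ is $\Gamma$-equivariant.

The fields $\xi$ lift to the right invariant fields on $G_\R B$. Let $\vartheta$ be the $(1,0)$-current on $G_\R B$ whose value on $\xi$ is the pullback of $m_\xi$. It is invariant under $\Gamma$ and $B$, and locally it differs from the pullback of $\partial\varphi$ by a closed holomorphic form. Hence $\vartheta+\bar\vartheta=du$ on $E$, where $u$ is locally the sum of $\varphi\circ\pi$ and a pluriharmonic function. Invariance of $du$ gives the transformation law. If $\chi=0$, then $u$ descends to $D$ and is constant.
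\end{proof}

\begin{lemma}\label{harnack}
Let $C\subset E$ be compact and $O\subset E$ open and nonempty. Then $\sup_{gC}u\leq\sup_{gO}u+c$ for all $g\in\tG$, with $c$ independent of $g$.
\end{lemma}

\begin{proof}
We may assume that $O$ is relatively compact. Choose a smooth function $\rho$ on $E$ with $\rho(xb)=\rho(x)+\chi(b)$. The functions
$$
\psi_g=u\circ g-\sup_{gO}u-\rho
$$
descend to $D$. They are uniformly bounded above on $\pi(O)$, and $i\partial\bar\partial\psi_g\geq-i\partial\bar\partial\rho$. Let $D_1$ be the open set of points near which they are uniformly bounded above.

Suppose that a cycle $aZ$ meets $D_1$. For $a'$ near $a$, each function $\psi_g\circ a'|_Z$ is either $-\infty$ or $\omega$-plurisubharmonic, for a fixed K\"ahler form $\omega$ on $Z$. These functions are uniformly bounded above on a fixed open subset of $Z$. By the $L^1$-compactness of normalized $\omega$-plurisubharmonic functions, they are uniformly bounded above on $Z$. The cycles $a'Z$ cover a neighborhood of $aZ$, so $aZ\subset D_1$. Chain connectedness gives $D_1=D$.
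\end{proof}

Fix a nonempty relatively compact open set $O_0\subset E$ and define
$$
F(g)=\sup_{gO_0}u,\qquad g\in\tG.
$$
By Lemma~\ref{harnack}, for $q$ in any compact subset of $\tG$ and uniformly in $g$,
\begin{equation}\label{F}
F(\gamma g)=\tau(\gamma)+F(g),\qquad F(gq)=F(g)+O(1).
\end{equation}

\section{Convexity along flats}\label{flats}

We keep the hypotheses and notation of Proposition~\ref{potential}, and assume that $Y$ and $U$ are as in Lemma~\ref{orbits}. Our aim is to prove that $\chi=0$.

\subsection{Convex directions}
The action of $\exp(\zeta Y)$ lifts to a holomorphic flow $\phi_\zeta$ on the connected set $E_U=\pi^{-1}(U)$. The map $\phi_{2\pi i}$ is a deck transformation of $E\to G_\R B$. So there is a real constant $\mu_0$ with $u(g\phi_{2\pi i}x)=u(gx)+2\pi\mu_0$ for all $g\in\tG$ and $x\in E_U$. Choose a nonempty open set $O_1\Subset E_U$ and put
$$
F_Y(g)=\sup\{u(g\phi_{i\theta}x)-\mu_0\theta:\ x\in O_1,\ \theta\in\R\}.
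$$
The function $u(g\phi_\zeta x)-\mu_0\operatorname{Im}\zeta$ is subharmonic in $\zeta$ and has period $2\pi i$. The three circles theorem and Lemma~\ref{harnack} give
\begin{equation}\label{convex}
s\mapsto F_Y(g\exp sY)\ \text{ is convex},\qquad F_Y=F+O(1).
\end{equation}

Let $\mf a\subset\mf p_0$ be a maximal abelian subspace containing $Y$, and let $r=\dim\mf a$. The Weyl group acts irreducibly on $\mf a$, so the conjugates of $Y$ span $\mf a$. By \eqref{F} and \eqref{convex}, on every line parallel to one of them, the function $\xi\mapsto F(g\exp\xi)$ on $\mf a$ is within a fixed constant of a convex function.

Given a basis $X_1,\dots,X_r$ of $\mf a$, a \emph{staircase} is a finite sequence $c_0=0,c_1,\dots,c_k$ in which each step $c_l-c_{l-1}$ is a positive multiple of some $X_j$. The next lemma is proved in Appendix~\ref{appendix}.

\begin{lemma}\label{staircase}
Let $(X_j)$ and $(Y_j)$ be bases of $\mf a$, and let $L,\varepsilon>0$. There is a staircase $(c_l)$ for which no $L$-Lipschitz function $\Phi:\mf a\to\R$ has both of the following properties:
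\begin{enumerate}
\item[(a)] $\Phi$ is convex on every line parallel to one of the $Y_j$;
\item[(b)] $\Phi(c_l)=0$ and $\Phi(c_l+sY_1)\geq\varepsilon s$ for all $l$ and all $s\geq0$.
\end{enumerate}
\end{lemma}

\subsection{Flats joining limit points}
Let $P=MAN$ and $\bar P=MA\bar N$ be opposite minimal parabolic subgroups of $\tG$, with $A=\exp\mf a$. The group $M$ is compact modulo the center of $\tG$. Write $g^+=gP$ and $g^-=g\bar P$. The pairs $(g^+,g^-)$ are called \emph{transverse}; they form an open set isomorphic to $\tG/MA$.

We use two results of Benoist \cite{Ben}. First, $\Gamma$ contains elements
$$
\gamma_j=h_jm_j\exp(X_j)h_j^{-1},\qquad m_j\in M,\quad 1\leq j\leq r,
$$
where the $X_j$ lie in the open positive chamber and form a basis of $\mf a$. Second, $\Gamma$ has unique minimal closed invariant sets $\Lambda^+\subset\tG/P$ and $\Lambda^-\subset\tG/\bar P$. They are Zariski dense, and $h_j^\pm\in\Lambda^\pm$. Finitely many translates of a nonempty open subset of $\Lambda^\pm$ cover $\Lambda^\pm$, so such a subset is also Zariski dense. Put
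$$
\Omega=\{g\in\tG:\ g^+\in\Lambda^+,\ g^-\in\Lambda^-\}.
$$

Multiplying $\gamma_j^n$ by central elements, we obtain elements
$$
\gamma_{j,n}=h_jm_{j,n}\exp(nX_j)h_j^{-1}\in\Gamma
$$
with $m_{j,n}$ bounded. Then $n\mapsto\tau(\gamma_{j,n})$ is additive up to a bounded error. So there is a linear form $f$ on $\mf a$ with $\tau(\gamma_{j,n})=nf(X_j)+O(1)$.

\begin{proposition}\label{bounded}
There is a constant $C$ such that
$$
F(g\exp sY)\leq F(g)+sf(Y)+C\qquad(g\in\Omega,\ s\in\R).
$$
\end{proposition}

\begin{proof}
Let $C_0$ bound $|F-F_Y|$, and also $|F(gq)-F(g)|$ for $q$ in a fixed neighborhood of $1$. Suppose that the assertion fails with $C=4C_0+1$. Then there are $g_*\in\Omega$, $s_0>0$ and $Y_1=\pm Y$ such that
$$
F_Y(g\exp s_0Y_1)-F_Y(g)-s_0f(Y_1)>1
$$
for all $g$ in a bounded neighborhood $O$ of $g_*$. By \eqref{convex},
\begin{equation}\label{slope}
F(g\exp sY_1)-F(g)-sf(Y_1)\geq s/s_0-2C_0\qquad(g\in O,\ s\geq s_0).
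\end{equation}
We shall construct flats which return to $\Gamma O$ at the vertices of any prescribed staircase.

Choose compact neighborhoods $O^\pm$ of $g_*^\pm$ such that each pair in $O^+\times O^-$ equals $(g^+,g^-)$ for some $g\in O$. By minimality there are $\sigma_j,\sigma_j'\in\Gamma$ with $\sigma_jh_j^+\in\operatorname{int}O^+$ and $\sigma_j'h_j^-\in\operatorname{int}O^-$. Put $\delta_{j,n}=\sigma_j\gamma_{j,n}\sigma_j'^{-1}$. The compact set $\sigma_j'^{-1}O^+$ is transverse to $h_j^-$, so $\gamma_{j,n}$ contracts it to $h_j^+$. Together with the symmetric statement, this gives, for large $n$,
$$
\delta_{j,n}O^+\subset O^+,\qquad\delta_{j,n}^{-1}O^-\subset O^-.
$$

Fix a staircase with steps $c_l-c_{l-1}=t_lX_{j_l}$, $1\leq l\leq k$. For large $R$ put $\delta_l=\delta_{j_l,\lfloor Rt_l\rfloor}$. There are $g_0,\dots,g_k\in O$ with
$$
g_l^+=\delta_{l+1}\cdots\delta_k\,g_*^+,\qquad g_l^-=(\delta_1\cdots\delta_l)^{-1}g_*^-.
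$$
The element $g_{l-1}^{-1}\delta_lg_l$ lies in $P\cap\bar P=MA$. We compute it up to factors that stay bounded as $R\to\infty$. Let $j=j_l$ and $n=\lfloor Rt_l\rfloor$. By transversality, $h_j^{-1}\sigma_j'^{-1}g_l=vp$ with $v\in\bar N$ and $p\in P$ bounded. Hence
$$
g_{l-1}^{-1}\delta_lg_l=q\,e^{nX_j}p,\qquad
q=g_{l-1}^{-1}\sigma_jh_jm_{j,n}\,e^{nX_j}ve^{-nX_j}.
$$
The element $q$ is bounded, and the first equation shows that $q\in P$. Projecting from $P$ to $MA$ and multiplying over $l$, we find
$$
\delta_1\cdots\delta_l\,g_l=g_0\exp(Rc_l)\,b_l,\qquad b_l\in MA\ \text{bounded}.
$$
By \eqref{F}, uniformly in $\xi\in\mf a$,
\begin{equation}\label{return}
F\bigl(g_0\exp(Rc_l+\xi)\bigr)=F(g_l\exp\xi)+Rf(c_l)+O(1).
\end{equation}

Now consider
$$
\Phi_R(\xi)=R^{-1}\bigl(F(g_0\exp R\xi)-F(g_0)\bigr)-f(\xi).
$$
By \eqref{F}, $|\Phi_R(\xi)-\Phi_R(\xi')|\leq L|\xi-\xi'|+L/R$, where $L$ does not depend on the staircase. Along some sequence $R\to\infty$, these functions converge to an $L$-Lipschitz function $\Phi$. Complete $Y_1$ to a basis by Weyl conjugates of $Y$. Then $\Phi$ has property (a) of Lemma~\ref{staircase}. By \eqref{slope} and \eqref{return}, it has property (b) with $\varepsilon=1/s_0$. As the staircase was arbitrary, this contradicts the lemma.
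\end{proof}

\begin{proposition}\label{chi}
Under the hypotheses of this section, $\chi=0$.
\end{proposition}

\begin{proof}
For $g\in\Omega$ and $x\in E_U$, the subharmonic function
$$
\zeta\longmapsto u(g\phi_\zeta x)-f(Y)\operatorname{Re}\zeta-\mu_0\operatorname{Im}\zeta
$$
is bounded above on $\C$, by Lemma~\ref{harnack} and Proposition~\ref{bounded}. It is therefore constant, possibly $-\infty$. View $\mf g$ as a space of holomorphic vector fields on $E$. In the sense of distributions,
$$
(\Ad(g)Y)\,u=\tfrac12\bigl(f(Y)-i\mu_0\bigr)=:c\qquad\text{on }gE_U.
$$

Fix $g_*\in\Omega$ and a nonempty connected open set $O\Subset g_*E_U$. The complex affine subspace $\{\xi\in\mf g:\xi u=c\text{ on }O\}$ contains $\Ad(g)Y$ for all $g\in\Omega$ near $g_*$. This vector is a rational function of $(g^+,g^-)$, and the pairs that occur are Zariski dense. So the subspace contains the whole orbit $\Ad(G_\R)Y$. Differences of points of this orbit span a nonzero ideal, so the subspace is $\mf g$. Hence $c=0$ and $u$ is constant on $O$. Thus $\chi$ vanishes near the identity of the connected group $\widetilde B$, and so everywhere.
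\end{proof}

\section{The groups \texorpdfstring{$SO(2n,1)$}{SO(2n,1)} and the vanishing theorem}\label{hyperbolic}

For these groups we show instead that each triple of limit points forces a positive Lelong number.

\begin{proposition}\label{real hyperbolic}
In the setting of Proposition~\ref{potential}, let $\mf g_0=\mf{so}(2n,1)$ with $n\geq2$. Then $\chi=0$.
\end{proposition}

\begin{proof}
Here $G_\R=\operatorname{Spin}(2n,1)$ is simply connected, so $E=G_\R B$. Passing to the commutator subgroup of $\Gamma$, which is Zariski dense, we may assume that $\tau=0$.

\emph{Spinors.}
Let $v_0,\dots,v_{2n}$ be an orthonormal basis of $\R^{2n,1}$, with $v_0$ timelike. On the spinor space, $v_0$ acts as a Hermitian operator with square $1$, and the other $v_j$ act as skew-Hermitian operators with square $-1$. The form $h(s)=\langle v_0s,s\rangle$ is $G_\R$-invariant. A point of $\check D$ is an isotropic flag $W_1\subset\dots\subset W_n$, and its spinor $s$ spans the line annihilated by $W_n$. The two open orbits are $\{\pm h(s)>0\}$. They are exchanged by a reflection, so we may take $D=\{h(s)>0\}$.

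Write $\chi=\sum\lambda_j\log|t_j|$, where $t_j$ is the character of $B$ on $W_j/W_{j-1}$. A logarithmically homogeneous plurisubharmonic function on $\C^2\setminus0$ has nonnegative degree. Applying this to generic translates of the subgroups $SL_2(\C)$ of the compact roots gives $\lambda_1\geq|\lambda_j|$ for all $j$. Suppose that $\chi\neq0$. Then $m=2\lambda_1$ is positive.

Let $z_1=k_1B\in\check D$ be the flag spanned successively by
$$
v_1+iv_2,\quad v_0+v_3,\quad v_5+iv_6,\quad\dots,\quad v_{2n-1}+iv_{2n}.
$$
These vectors are orthogonal to $v_4$. Changing the sign of $v_4$ if necessary, the spinor $s_1$ of $z_1$ satisfies $iv_4s_1=s_1$. Let $L$ and $L'$ be the complex spin groups of $\langle v_0,v_1,v_2\rangle$ and $\langle v_0,v_3,v_4\rangle$. Both are isomorphic to $SL_2(\C)$, and in both the stabilizer of $z_1$ is a Borel subgroup. Put
$$
a_t=\exp(\tfrac t2v_0v_1)\in L,\qquad
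c_\epsilon=\exp(\tfrac{i\epsilon}2v_0v_4)\in L',\qquad
r_\theta=\exp(\tfrac\theta2v_3v_4)\in L'.
$$
The group $L$ commutes with $v_4$ and $r_\theta$. Since $c_\epsilon$ is unitary and $v_0$ anticommutes with $v_4$,
\begin{equation}\label{spinor}
h(c_\epsilon gs_1)=\sin\epsilon\,|gs_1|^2\qquad(g\in L).
\end{equation}

\emph{Curves near the boundary.}
Let $\kappa_0,\kappa_1,\kappa_2\in L$ lift the rotations through $0,2\pi/3,4\pi/3$ of the plane $\langle v_1,v_2\rangle$. Assume for the moment that the endpoints of the three geodesic rays $\kappa_ja_tK$ are attracting fixed points of loxodromic elements of $\Gamma$. The rays then stay near a $\Gamma$-orbit, so $F(\kappa_ja_t)$ is bounded for $t\geq0$.

Let $R$ be large, $\epsilon=e^{-R}$, and $y\in G_\C$ with $\|y-1\|\leq c\epsilon$. Here $c$ is a small constant and the norm is the operator norm on spinors. The constants below are independent of $R$, $\theta$ and $y$. By \eqref{spinor}, the function $g\mapsto u(yr_\theta c_\epsilon gk_1)$ is defined on all of $L$. It has the form $\Psi(gw_1)$, where $w_1\in\C^2$ is a unit eigenvector of the stabilizer of $z_1$. The function $\Psi$ is plurisubharmonic on $\C^2\setminus0$, and
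$$
\Psi(tw)=\Psi(w)+m\log|t|.
$$
We claim that
\begin{equation}\label{small}
u(yr_\theta c_\epsilon k_1)=\Psi(w_1)\leq\tfrac m6\log\epsilon+C.
\end{equation}

Let $w_\pm$ be unit vectors with $a_tw_\pm=e^{\pm t/2}w_\pm$. Let $g$ range over a bounded subset of $L$ such that the vectors $gw_1$ fill a small neighborhood of $w_+$. Then
$$
yr_\theta c_\epsilon\kappa_ja_Rgk_1=\kappa_ja_R\,y'x,\qquad
x=r_\theta(a_R^{-1}c_\epsilon a_R)gk_1,\qquad\|y'-1\|\leq c.
$$
The element $x$ is bounded. By \eqref{spinor}, the value of $h$ on its spinor is $\sin\epsilon\,|a_Rgs_1|^2$, which is bounded away from zero. For small $c$, the element $y'x$ thus stays in a compact subset of $E$. Lemma~\ref{harnack} gives $\Psi(\kappa_ja_Rgw_1)\leq C$. By homogeneity, for some $c'>0$,
\begin{equation}\label{three discs}
\Psi\bigl(\kappa_j(w_++\zeta w_-)\bigr)\leq\tfrac m2\log\epsilon+C
\qquad(|\zeta|\leq c'\epsilon,\ j=0,1,2).
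\end{equation}

If $\Psi\not\equiv-\infty$, write $\Psi(w)=\Psi_0+\int\log|\det(w,w')|\,d\nu(w')$, with $\nu$ a positive measure of mass $m$ on the unit sphere. The mean of $\log|\det(\kappa_j(w_++\zeta w_-),w')|$ over $|\zeta|=c'\epsilon$ is
$$
\log\max\bigl(|\det(\kappa_jw_+,w')|,\ c'\epsilon|\det(\kappa_jw_-,w')|\bigr).
$$
This is always at least $\log\epsilon-C$. It is at least $-C$ for two of the three values of $j$, because the lines $\C\kappa_jw_+$ are distinct. Averaging \eqref{three discs} and summing over $j$ gives
$$
3\Psi_0+m\log\epsilon\leq\tfrac{3m}2\log\epsilon+C.
$$
Since $\Psi(w_1)\leq\Psi_0$, this proves \eqref{small}.

\emph{Lelong numbers.}
The curve $L'z_1\simeq\Pp^1$ meets $D$ in a disc with center $z_0=c_{\pi/2}z_1$. The circle $\{r_\theta c_\epsilon z_1\}$ bounds the subdisc on which $h(s)\geq\sin\epsilon\,|s|^2$, and $y$ maps this subdisc into $D$. Choose a holomorphic lift $\sigma$ to $G_\C$ of a neighborhood of the closed disc. By \eqref{small} and the maximum principle,
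$$
u(y\sigma(z_0))\leq\tfrac m6\log\epsilon+C\qquad\text{whenever }\|y-1\|\leq c\epsilon.
$$
So $z_0$ lies in the set $S$ where the Lelong number of $T$ is at least $m/6$. By Siu's theorem \cite{Siu}, $S$ is a proper analytic subset of $D$.

Now drop the assumption on the three endpoints. Let $\Lambda\subset S^{2n-1}$ be the limit set, in which attracting fixed points are dense. Applying the above to the translates of $T$, and using that $S$ is closed, we see that $gz_0\in S$ whenever $g\in G_\R$ carries the three endpoints into $\Lambda$.

A real analytic function on a connected open set meeting $\Lambda$ is zero if it vanishes on $\Lambda$. Indeed, take an attracting fixed point in this set as the origin, so that the loxodromic element is a contracting similarity of $\R^{2n-1}$. Rescale by powers whose rotation parts tend to $1$. We find that the lowest nonzero homogeneous term of the function would vanish on $\Lambda\setminus\{\infty\}$, contrary to Zariski density.

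The group $G_\R$ is transitive on triples of distinct points, so the map from $G_\R$ to the space of triples is an analytic submersion. Apply the last paragraph in each of the three variables to local equations of $\{g:gz_0\in S\}$. It follows that this set has interior points, which is impossible.
\end{proof}

\begin{theorem}\label{main}
Let $D=G_\R/V$ be non-classical and not exceptional, and let $\Gamma\subset G_\R$ be Zariski dense. Every $\Gamma$-invariant closed positive $(1,1)$-current on $D$ is zero. If $\Gamma$ is discrete, assertions \textup{(i)} and \textup{(ii)} of Theorem~\ref{intr main} hold.
\end{theorem}

\begin{proof}
Pullback by the holomorphic submersion $G_\R/H\to D$ is injective, and $G_\R/H$ is again non-classical and not exceptional. So let $V=H$. Propositions~\ref{finite} and~\ref{potential} provide a potential. We have $\chi=0$ by Proposition~\ref{real hyperbolic} for $\mf{so}(2n,1)$, and by Lemma~\ref{orbits} and Proposition~\ref{chi} otherwise. Hence the current vanishes.

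For discrete $\Gamma$, the map $D\to X$ is locally finite, and currents on $X$ pull back through their potentials. These potentials therefore become pluriharmonic on $D$, and so they are pluriharmonic on the smooth part of $X$. This gives (i) and (ii).
\end{proof}

\section{Applications and complements}\label{applications}

\subsection{Line bundles and open embeddings}
The consequences drawn for lattices in \cite[Section~5]{LS} now extend to Zariski dense groups, by the same deductions.

\begin{corollary}
Let $D$ and $\Gamma$ be as in Theorem~\ref{main}, with $\Gamma$ discrete. Then $X$ is not an open subset of a compact complex space in Fujiki class $\mathcal C$. If $X$ is smooth, it has no divisors, its pseudo-effective line bundles are unitary flat, and $H^0(X,L)=0$ for every nontrivial holomorphic line bundle $L$.
\end{corollary}

\begin{proof}
An open embedding would give a nonconstant $\Gamma$-invariant meromorphic map from $D$ to a compact K\"ahler manifold. The pullback of a K\"ahler form would contradict Theorem~\ref{main}. For the other assertions, apply (ii) to currents of integration and to curvature currents.
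\end{proof}

\begin{corollary}\label{converse}
Let $D=G_\R/H$ be non-classical and not exceptional. A subgroup of $G_\R$ preserves a nonzero closed positive $(1,1)$-current on $D$ if and only if it is not Zariski dense.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{main}. Conversely, by Chevalley's theorem a proper algebraic subgroup of $G_\C$ has an eigenvector in a nontrivial irreducible representation. By Borel--Weil it preserves a hypersurface of $\check D$, and this meets $D$ by \eqref{meets}.
\end{proof}

\subsection{Period domains}
Here $D$ is a connected component of a period domain.

\begin{proposition}\label{period}
A non-classical period domain with nonzero Hodge numbers is exceptional exactly when they are $(q,1,1,q)$, $(1,1,q,1,1)$, $(2,q,2)$ or $(1,q,1,q,1)$. In the first two cases $G_\R$ is of Hermitian type.
\end{proposition}

\begin{proof}
The positive weights of the standard representation are ordered by Hodge type, and the sign of the Hermitian form alternates with the type.

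In odd weight, $G_\R=Sp(2g,\R)$, and $D$ is exceptional if and only if $e_1+e_2<0$ or $e_{g-1}+e_g>0$. For non-classical $D$, this means that the smallest positive weight has one sign and all the others have the opposite sign. This gives $(q,1,1,q)$.

In even weight, $\mf k_0$ is a sum of two orthogonal algebras. By the definition, $D$ is exceptional exactly when one of them is $\mf{so}(2)$ and carries the second largest weight, or is $\mf{so}(4)$ and carries the two largest, or is $\mf{so}(3)$ and carries the largest. These give the other three cases, in that order.
\end{proof}

\subsection{Co-amenable subgroups}
A closed subgroup $\Gamma\subset G_\R$ is \emph{co-amenable} if every continuous affine action of $G_\R$ on a compact convex set with a $\Gamma$-fixed point has a $G_\R$-fixed point. Examples are lattices, and their normal subgroups with amenable quotient. The next statement allows exceptional domains, and so contains \cite[Theorem~0.1]{LS}.

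\begin{proposition}\label{coamenable}
On any non-classical $D$, a closed positive $(1,1)$-current $T$ invariant under a co-amenable subgroup is zero.
\end{proposition}

\begin{proof}
Any two points of $D$ are joined by a chain of rational curves in $D$, hence by a two-pointed stable map of genus zero. Maps from $\Pp^1$ are dense among such stable maps to $\check D$ \cite{FP}. Since there are countably many families, the two-point evaluation map is submersive at some $\phi:\Pp^1\to D$. Then $\phi^*TD$ is ample, so small deformations of $\phi$ pass through a given point of the curve in a spanning set of directions.

Average these curves over small translations in $G_\C$, and add finitely many $G_\R$-translates. For every compact $C\subset D$ we obtain a smooth closed positive form of bidimension $(1,1)$, with compact support, which is strictly positive on $C$. Its pairing with $T$ bounds the mass of $T$ on $C$ and depends only on the de Rham class of $T$.

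The closed positive $(1,1)$-currents in this class thus form a compact convex set, and $G_\R$ fixes one of them. That current is zero by \cite[Lemma~4.1]{LS}, which states that $D$ has no nonzero invariant closed semipositive $(1,1)$-form. So $T$ is exact, and has zero mass.
\end{proof}

\section{Divisors on quotients of exceptional domains}\label{examples}

The model is $SU(2,1)/H$, which maps onto the exterior of the ball in $\Pp^2$. A Schottky subgroup of $SU(1,1)$ preserves a line. When the group is deformed the line is lost, but its part outside the ball survives as a transcendental curve.

\begin{theorem}\label{divisors}
Let $G_\R$ be of Hermitian type and let $D=G_\R/V$ be exceptional. There is a Zariski dense discrete subgroup of $G_\R$, free of rank two, which preserves a nonempty closed analytic hypersurface of $D$.
\end{theorem}

\begin{proof}
\emph{A Schubert variety of codimension two.}
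Let $\beta,\alpha$ be as in the definition, and let $\mf q\subset\mf p$ be the summand with highest weight $\beta$. Put $Q=K_\C\exp\bar{\mf q}$. The symmetric domain $\bB=G_\R/K$ is open in $\check\bB=G_\C/Q$; call its base point $b_0$.

The $Q$-orbits in the full flag variety correspond to the positive systems containing the positive compact roots. Such a system is determined by the set $I$ of its roots in $\mf q$. The sets that occur are the upper sets for the order defined by the positive compact roots. The orbit has codimension $|I|$, and inclusion of orbit closures reverses inclusion of sets \cite{Pr}.

The orbit of $o$ has $\beta\in I$ and $\beta-\alpha\notin I$. Hence the orbit closure attached to $\{\beta,\beta-\alpha\}$ has codimension two and misses the base cycle. Every larger orbit closure contains the base cycle. The saturation of our closure under the projection to $\check D$ is an orbit closure that still misses the base cycle, so our closure is saturated. Its image is an irreducible $Q$-stable subvariety $\Sigma\subset\check D$ of codimension two, with $o\notin\Sigma$. For $b=gQ$ write $\Sigma_b=g\Sigma$. We claim that
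\begin{equation}\label{miss}
\Sigma_b\cap D=\varnothing\qquad(b\in\overline\bB).
\end{equation}
Indeed, $\{b:o\in\Sigma_b\}$ is closed, is stable under the center of $K_\C$, and does not contain $b_0$. The center contracts $\bB$ to $b_0$, so this set misses $\bB$. Homogeneity and openness of $D$ give \eqref{miss}.

\emph{A Fuchsian group.}
The diagonal of a maximal polydisc gives a homomorphism $\iota:SL_2(\R)\to G_\R$ and an equivariant holomorphic embedding $j:\Pp^1\to\check\bB$. It maps the upper half-plane into $\bB$, with $j(i)=b_0$. If $s\in SL_2(\R)$ is hyperbolic with attracting point $x_s$, then $j(x_s)$ is an attracting fixed point of $\iota(s)$ on $\check\bB$. This is because the weights on the tangent space are $1$ and $2$ \cite{KW}.

The stabilizer of $\Sigma$ is the maximal parabolic $Q$, so the $\Sigma_{j(t)}$, $t\in\Pp^1$, are distinct and sweep out a hypersurface. By \eqref{meets} and \eqref{miss}, $\Sigma_{j(t_1)}$ meets $D$ for some $t_1$ in the lower half-plane.

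Take hyperbolic elements $g_1,g_2$ with four distinct fixed points, and let $s,s'$ range over the letters $g_1^{\pm1},g_2^{\pm1}$. Choose small disjoint closed convex balls $O_s$ around the points $j(x_s)$, not containing $b_0$. After replacing $g_1,g_2$ by high powers, they generate a Schottky group $\Gamma_0$, and $\rho=\iota$ satisfies
\begin{equation}\label{pingpong}
\rho(s)(O_{s'}\cup\{b_0\})\subset\operatorname{int}O_s,\qquad
\|d\rho(s)\|<\tfrac12\ \text{ on }O_{s'}\qquad(s'\neq s^{-1}).
\end{equation}
These conditions hold for all $\rho:\Gamma_0\to G_\R$ close to $\iota$, and they make $\rho$ faithful and discrete. Pairs generating a Zariski dense subgroup are dense in $G_\R\times G_\R$. It therefore suffices to find an invariant hypersurface for every $\rho$ close to $\iota$.

\emph{Deforming the curve.}
Let $\Omega_0\subset\Pp^1$ be the domain of discontinuity of $\Gamma_0$. Remove from it the $\Gamma_0$-translates of a small open disc around $i$, and call the result $\mathcal D$. Then $\mathcal D=\Gamma_0C_0$ for a compact set $C_0$. The boundary $\partial\mathcal D$ in $\Omega_0$ lies in the upper half-plane.

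Let $\rho$ vary in a ball $\mathcal U\subset\operatorname{Hom}(\Gamma_0,G_\C)$ around $\iota$. The associated flat bundles form a holomorphic principal $G_\C$-bundle over
$$
\bigl(\Gamma_0\backslash(\Omega_0\setminus\Gamma_0i)\bigr)\times\mathcal U.
$$
This base is Stein and has the homotopy type of a graph, so the bundle is trivial by Grauert's theorem \cite{Gr}. The section $j$ of the associated $\check\bB$-bundle, given for $\rho=\iota$, therefore extends. We obtain $\rho$-equivariant holomorphic maps $j_\rho:\Omega_0\setminus\Gamma_0i\to\check\bB$, depending holomorphically on $\rho$, with $j_\iota=j$.

From now on $\rho$ takes values in $G_\R$ and is close to $\iota$. By compactness and equivariance, $j_\rho(\partial\mathcal D)\subset\bB$. Also $\Sigma_{j_\rho(t_1)}$ meets $D$. Fix $l$ so large that $j(wC_0)\subset\operatorname{int}O_s$ for every reduced word $w$ of length $l$ with first letter $s$. The same then holds for $j_\rho$. For a reduced word of length $k>l$,
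$$
j_\rho(s_1\cdots s_kC_0)\subset\rho(s_1\cdots s_{k-l})\,O_{s_{k-l+1}}.
$$
By \eqref{pingpong} the right-hand side has diameter $O(2^{-k})$. It meets $\overline\bB$, because each $O_s$ does. It follows that, for a compact set $C\subset\check\bB\setminus\overline\bB$, the set $\mathcal D\cap j_\rho^{-1}(C)$ is a compact subset of the interior of $\mathcal D$.

\emph{The hypersurface.}
The analytic space
$$
\mathcal S=\{(t,z)\in\operatorname{int}\mathcal D\times D:\ z\in\Sigma_{j_\rho(t)}\}
$$
is nonempty and has pure dimension $\dim D-1$. By \eqref{miss} and the last paragraph, its projection to $D$ is proper. The fibers are compact analytic subsets of an open Riemann surface, so they are finite. By Remmert's theorem the image is a closed analytic hypersurface of $D$. It is invariant under $\rho(\Gamma_0)$ by construction.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{staircase}}\label{appendix}

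We make $\Phi$ affine in one direction at a time. A reduction in this spirit is used for homogeneous functions in \cite{KK}.

Suppose that every staircase admits an $L$-Lipschitz function satisfying (a) and (b). For a box $Q=\prod_j[a_j,b_j]$ and a staircase $c$, let $\mathcal F_Q(c)$ be the set of Lipschitz functions satisfying (a), (b) and $a_j\leq\partial_{Y_j}\Phi\leq b_j$ for all $j$. This set is compact for locally uniform convergence. Call $Q$ \emph{admissible} if $\mathcal F_Q(c)\neq\varnothing$ for every $c$. Large boxes are admissible, and by compactness so are decreasing intersections of admissible boxes. Choose a minimal admissible box $Q$. By (b), $b_1\geq\varepsilon$.

We claim that $Q$ is a point. If not, let $j$ be the first index with $a_j<b_j$, and let $a_j<b<b_j$. By minimality there is a staircase $e$ such that every $\Phi\in\mathcal F_Q(e)$ has $\partial_{Y_j}\Phi>b$ somewhere. Convexity and the Lipschitz condition then give $\lim_{s\to\infty}\Phi(sY_j)/s>b$. The ratio is nondecreasing in $s$. So, by compactness, there is an $s_0$ with
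\begin{equation}\label{pattern}
\Phi(sY_j)\geq bs\qquad(s\geq s_0,\ \Phi\in\mathcal F_Q(e)).
\end{equation}

Let $c$ be any staircase and let $\delta>0$. Form a staircase $c^\delta$ by inserting the steps of $\delta e$ at every vertex of $c$. The copy inserted at $c_l$ begins at a vertex $c_l^\delta$, which tends to $c_l$ as $\delta\to0$. For $\Phi\in\mathcal F_Q(c^\delta)$, the function $\xi\mapsto\delta^{-1}\Phi(c_l^\delta+\delta\xi)$ belongs to $\mathcal F_Q(e)$. By \eqref{pattern},
$$
\Phi(c_l^\delta+sY_j)\geq bs\qquad(s\geq\delta s_0).
$$
Let $\delta\to0$ and then $b\to b_j$. In the limit we obtain $\Phi\in\mathcal F_Q(c)$ with $\Phi(c_l+sY_j)=b_js$ for all $l$ and all $s\geq0$. Define
$$
\Psi(\xi)=\lim_{s\to\infty}\bigl(\Phi(\xi+sY_j)-b_js\bigr).
$$
The expression is nonincreasing in $s$, and is bounded below because $\Phi$ is Lipschitz. The function $\Psi$ satisfies (a) and the bounds defining $Q$. It vanishes at each $c_l$, and $\partial_{Y_j}\Psi=b_j$. By the choice of $j$ we have $\partial_{Y_1}\Psi=b_1\geq\varepsilon$, so (b) holds too. Thus $Q$ remains admissible when $[a_j,b_j]$ is replaced by $\{b_j\}$, contrary to minimality.

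So $Q$ is a point, and every $\mathcal F_Q(c)$ consists of the same linear form $\Phi$. Staircases with one step give $\Phi(X_j)=0$ for all $j$. Hence $\Phi=0$, which contradicts $\Phi(Y_1)\geq\varepsilon$.\qed

\begin{thebibliography}{FHW}

\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. 259 (1982).

\bibitem[Ben]{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).

\bibitem[BO]{BO} F. Berteloot and K. Oeljeklaus, \emph{Invariant plurisubharmonic functions and hypersurfaces on semisimple complex Lie groups}, Math. Ann. 281 (1988).

\bibitem[BT]{BT} C. Brav and H. Thomas, \emph{Thin monodromy in $Sp(4)$}, Compos. Math. 150 (2014).

\bibitem[CT]{CT} J. Carlson and D. Toledo, \emph{Compact quotients of non-classical domains are not K\"ahler}, Contemp. Math. 608 (2014).

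\bibitem[FHW]{FHW} G. Fels, A. Huckleberry and J. A. Wolf, \emph{Cycle Spaces of Flag Domains}, Progr. Math. 245, Birkh\"auser, 2006.

\bibitem[FMS]{FMS} E. Fuchs, C. Meiri and P. Sarnak, \emph{Hyperbolic monodromy groups for the hypergeometric equation and Cartan involutions}, J. Eur. Math. Soc. 16 (2014).

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).

\bibitem[Gr]{Gr} H. Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958).

\bibitem[GRT]{GRT} P. Griffiths, C. Robles and D. Toledo, \emph{Quotients of non-classical flag domains are not algebraic}, Algebr. Geom. 1 (2014); arXiv:1303.0252.

\bibitem[HHS]{HHS} J. Hong, A. Huckleberry and A. Seo, \emph{Normal bundles of cycles in flag domains}, arXiv:1807.07311.

\bibitem[Huc]{Huc} A. Huckleberry, \emph{Remarks on homogeneous manifolds satisfying Levi conditions}, arXiv:1003.5971.

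\bibitem[HM]{HM} A. Huckleberry and G. Margulis, \emph{Invariant analytic hypersurfaces}, Invent. Math. 71 (1983).

\bibitem[KK]{KK} B. Kirchheim and J. Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. 221 (2016).

\bibitem[KL]{KL} B. Kleiner and B. Leeb, \emph{Rigidity of invariant convex sets in symmetric spaces}, Invent. Math. 163 (2006).

\bibitem[KW]{KW} A. Kor\'anyi and J. A. Wolf, \emph{Realization of Hermitian symmetric spaces as generalized half-planes}, Ann. of Math. 81 (1965).

\bibitem[LS]{LS} K. Liu and Y. Shen, \emph{Vanishing theorems and geometric structures on non-classical flag domains}, arXiv:2405.16536.

\bibitem[Pr]{Pr} R. Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. 5 (1984).

\bibitem[Qu]{Qu} J.-F. Quint, \emph{Groupes convexes cocompacts en rang sup\'erieur}, Geom. Dedicata 113 (2005).

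\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974).

\bibitem[Vo]{Vo} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).

\end{thebibliography}

\end{document}
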